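\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,array}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vo}{\mathbf{1}}
\newcommand{\vz}{\mathbf{0}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\BSHM}{{\rm BSHM}}
\newcommand{\Row}{{\rm Row}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Classification of balanced splittable Hadamard matrices]{A short proof of the parameter classification for balanced splittable Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A balanced splittable Hadamard matrix contains a block of rows whose Gram matrix of columns has at most two off-diagonal values. Jedwab, Li and Simon showed that, unless this block or the remaining block has at most two rows, the parameters belong to one of five classes. We give a short proof of their full classification that uses only elementary linear algebra. A rank argument supplies the congruences modulo $4$ at the outset. A single quadratic identity then gives the relation among the parameters and separates the primitive case from the imprimitive case. One eigenvalue calculation gives the associated strongly regular graph and the divisibility conditions for all five classes.
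\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

Hadamard matrices with extra structure link design theory to strongly regular graphs, equiangular lines and tight frames. This paper concerns a structure introduced by Kharaghani and Suda \cite{KS}. We write $I$ and $J$ for the $n\times n$ identity and all-ones matrices, and $\vo$ and $\vz$ for the all-ones and zero column vectors. A \emph{Hadamard matrix of order $n$} is an $n \times n$ matrix $H$ with entries $\pm1$ such that $HH^T=H^TH=nI$.

\begin{definition}
Let the rows of a Hadamard matrix $H$ of order $n$ be divided into a block $H_1$ of $\ell$ rows and a block $H_2$ of $n-\ell$ rows. We call $H$ a \emph{balanced splittable Hadamard matrix} $\BSHM(n,\ell,a,b)$ with respect to $H_1$ if each off-diagonal entry of $H_1^TH_1$ equals one of the integers $a,b$. Its \emph{associated graph} $G$ has vertices $1,\dots,n$, with distinct $i,j$ joined when the $(i,j)$ entry of $H_1^TH_1$ is $a$.
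\end{definition}

A graph is \emph{strongly regular} with parameters $(n,k,\lambda,\mu)$ if it is $k$-regular on $n$ vertices and the number of common neighbors of two distinct vertices is $\lambda$ when they are joined and $\mu$ when they are not. We call $H$ \emph{primitive} if $G$ and its complement are both connected, and \emph{imprimitive} otherwise. We say that $H$ has \emph{Type~1} if $H_1\vo=\vz$, and \emph{Type~2} if $H_2\vo=\vz$. The disjoint union of $t$ complete graphs on $m$ vertices is written $tK_m$.

The basic problem is to decide which parameters $(n,\ell,a,b)$ occur. Jedwab, Li and Simon \cite[Theorem~3.21]{JLS} proved that for $2<\ell<n-2$ there are only the five classes listed in Table~\ref{Tab:classes}. Our purpose is to give a simpler proof of this theorem, with all of its conclusions.

\begin{table}[ht!]
\caption{The classes of \cite{JLS}, for $2<\ell<n-2$. In each class $\ell\equiv a\equiv b\pmod 4$, and $G$ is strongly regular with parameters $(n,k,\lambda,\mu)$. The permitted normalizations are stated in Theorem~\ref{Thm:main}.}
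\label{Tab:classes}
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|l|l|}
\hline
 & class & parameters & graph $G$ & integers\\ \hline
I & $b=-a$, & $n=\frac{\ell^2-a^2}{\ell-a^2}$, & $k=\frac{(n-1)a-\ell}{2a}+c$, & $\frac{\ell}{a}$ (odd),\\
 & primitive, & $a>0$ and $a$ even & $\lambda=\frac{(n-4)a+n-4\ell}{4a}+c$, & $\frac{n}{4a}$\\
 & $n>2\ell$ & & $\mu=\frac{n(a-1)}{4a}+c$, & \\
 & & & for each $c\in\{0,\frac{n}{2a}\}$ & \\ \hline
II & $b\ne-a$, Type 1, & $(4rs,4s-1,4s-1,-1)$ & $4sK_r$ & $r\ge2$, $s\ge1$\\
 & imprimitive, $n>2\ell$ & & & \\ \hline
III & $b\ne-a$, Type 1, & $n=\frac{(\ell-a)(\ell-b)}{\ell+ab}$, & $k=\frac{\ell-b+nb}{b-a}$, & $\frac{\ell-b}{b-a}$, $\frac{n}{b-a}$,\\
 & primitive, & $a>0\ge b$ & $\lambda=\mu+\frac{2(\ell-b)-n}{b-a}$, & $\frac{n(b+1)}{2(b-a)}$,\\
 & $n>2\ell$ & & $\mu=\frac{nb(b+1)}{(b-a)^2}$ & $\frac{nb(b+1)}{(b-a)^2}$\\ \hline
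IV & $b\ne-a$, Type 2, & $(8rs,4s,4s,0)$ & $4sK_{2r}$ & $r,s\ge1$\\
 & imprimitive, $n\ge2\ell$ & & & \\ \hline
V & $b\ne-a$, Type 2, & $n=\frac{(\ell-a)(\ell-b)}{\ell+ab-a-b}$, & $k=\frac{\ell-b+n(b-1)}{b-a}$, & $\frac{\ell-b}{b-a}$, $\frac{n}{b-a}$,\\
 & primitive, & $a>0\ge b$ & $\lambda=\mu+\frac{2(\ell-b)-n}{b-a}$, & $\frac{n(b-1)}{2(b-a)}$,\\
 & $n\ge2\ell$ & & $\mu=\frac{nb(b-1)}{(b-a)^2}$ & $\frac{nb(b-1)}{(b-a)^2}$\\ \hline
\end{tabular}
\end{table}

There are three simplifications. The congruences follow directly from the fact that no matrix $H_1^TH_1-xI$ has rank less than $3$, before anything is known about $G$. The case $b=-a$ needs no theory of its own, because it can be regarded as having either type. Finally, the sign of one sum determines whether $G$ is connected, so there are no spurious imprimitive parameter sets to eliminate.

In Section~\ref{Sec:prev}, we fix notation and describe the earlier proof and the origins of the ideas we use. In Section~\ref{Sec:constraints}, we prove the classification. In Section~\ref{Sec:open}, we pose a question suggested by the proof.

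\section{Previous results}\label{Sec:prev}

Our proof depends only on Section~\ref{Subsec:elementary}. The other two subsections are for comparison and attribution.

\subsection{Elementary results}\label{Subsec:elementary}

Let $H$ be a $\BSHM(n,\ell,a,b)$ with respect to $H_1$, and put $M=(m_{ij})=H_1^TH_1$. The diagonal entries of $M$ equal $\ell$, and no entry exceeds $\ell$.

\begin{remark}\label{Rem:basic}
\mbox{}
\begin{enumerate}[$(i)$]
\item Row orthogonality gives $MH_1^T=nH_1^T$ and $MH_2^T=0$. Thus $M$ has eigenvalues $n$ and $0$, whose eigenspaces are the row spaces $\Row(H_1)$ and $\Row(H_2)$, of dimensions $\ell$ and $n-\ell$. In particular $M^2=nM$.

\item By $(i)$, for $\eps\in\{0,1\}$ the matrix $H$ has Type $1+\eps$ exactly when $M\vo=\eps n\vo$.

\item Since $H_2^TH_2=nI-M$, the matrix $H$ is also a $\BSHM(n,n-\ell,-b,-a)$ with respect to $H_2$. We call this the \emph{dual} of $H$. It results from the \emph{switching transformation} $H_1\leftrightarrow H_2$, $(\ell,a,b)\leftrightarrow(n-\ell,-a,-b)$ followed by an interchange of the last two parameters. When $a>b$, passing to the dual preserves this inequality, replaces $G$ by its complement, and exchanges the two types.

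\item If $b=-a$, then negating columns of $H$ gives another $\BSHM(n,\ell,a,-a)$.
\end{enumerate}
\end{remark}

\subsection{Results from Kharaghani and Suda \cite{KS} and Jedwab, Li and Simon \cite{JLS}}

Kharaghani and Suda excluded $a=b$, obtained the strongly regular graph, and proved congruences for $b=-a$ \cite[Propositions~2.4, 2.6, 2.16, 2.17]{KS}. They also observed that imprimitivity is tied to the condition $a=\ell$, and computed the eigenvalues of $G$ when $H_2$ has an all-ones row \cite[Remark~2.9, Corollary~2.10]{KS}.

The proof in \cite{JLS}, which is the only proof of the whole classification known to us, builds on this work in three stages. It first finds the graph and the divisibility conditions separately for $b=-a$ and $b\ne-a$, each time by squaring an expression for $M$ \cite[Propositions~3.5, 3.9]{JLS}. It then derives the congruences from the graph parameters \cite[Propositions~3.11, 3.12, Theorem~3.13, Corollary~3.15]{JLS}. Lastly, it applies the characterization of imprimitive strongly regular graphs and examines the solutions of $\mu=0$ \cite[Propositions~3.19, 3.20]{JLS}.

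From \cite{JLS} we take the ideas of sorting the columns of $H_1$ by parity and of normalizing a row of either block when $b=-a$. The rank argument in Lemma~\ref{Lem:mod4} replaces the rest of the second stage.

\subsection{Two-distance tight frames and Hadamard diagonalizable graphs}

The division into two types for $b\ne-a$, and the accompanying parameter relations, hold for two-distance tight frames in general. This is due to Barg, Glazyrin, Okoudjou and Yu \cite[Theorem~2.4]{BGOY}. Summing a polynomial over the inner products is a standard method of Delsarte, Goethals and Seidel \cite{DGS}, and a sum like the one in Proposition~\ref{Prop:sign} is used for frames having a zero inner product in \cite[Proposition~2.16]{CTT}. The passage from eigenvalues to strong regularity is classical \cite[Chapter~9]{BH}. The parity step in Proposition~\ref{Prop:srg} is the observation behind the theorem of Barik, Fallat and Kirkland that a Hadamard diagonalizable graph has even Laplacian eigenvalues \cite[Theorem~5]{BFK}.

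\section{Parameter constraints for a $\BSHM(n,\ell,a,b)$}\label{Sec:constraints}

Throughout this section, $H$ is a $\BSHM(n,\ell,a,b)$ with $2<\ell<n-2$. We interchange $a$ and $b$ if necessary so that $a\ge b$, and put $d=a-b$. The dual of $H$ satisfies the same assumptions.

\subsection{Congruences}

\begin{lemma}\label{Lem:mod4}
The values $a$ and $b$ are distinct, both occur off the diagonal of $M$, and $\ell\equiv a\equiv b\pmod4$.
\end{lemma}

\begin{proof}
Each eigenvalue of $M$ has multiplicity at most $n-3$. So for every real $x$, the matrix $M-(\ell-x)I$ has rank at least $3$, and hence has at least three distinct rows. In particular it is not $xJ$, which proves the first two assertions.

Let $p_i$ be the product of the entries in column $i$ of $H_1$. If columns $i$ and $j$ differ in $w$ places, then $m_{ij}=\ell-2w$ and $p_ip_j=(-1)^w$. Therefore
\[
m_{ij}\equiv\ell \pmod 4 \quad\Longleftrightarrow\quad p_i=p_j.
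\]
It remains to show that all the $p_i$ are equal. Suppose not. Since $n\ge3$, some two of them are equal, so exactly one of $a,b$ is congruent to $\ell$ modulo $4$. Call it $x$, and call the other $y$. The $(i,j)$ entry of $M-(\ell-x)I$ is then $x$ if $p_i=p_j$ and $y$ otherwise. This matrix has only two distinct rows, a contradiction.
\end{proof}

\subsection{Types 1 and 2}

Let $r_i$ be the $i$th row sum of $M$. The diagonal of $M^2=nM$ gives $\sum_jm_{ij}^2=n\ell$, and so
\begin{equation}\label{Eq:key}
\sum_{j=1}^n(m_{ij}-x)(m_{ij}-y)=n(\ell+xy)-(x+y)r_i \quad\mbox{for all real $x,y$.}
\end{equation}
We shall evaluate this identity at $(x,y)=(a,b)$ and at $(x,y)=(\ell,b)$.

\begin{proposition}\label{Prop:type}
If $b\ne-a$, then $H$ has Type 1 or Type 2. If $b=-a$, then $H$ can be given either type by negating columns. In both cases, when $H$ has Type $1+\eps$ we have
\begin{equation}\label{Eq:relation}
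n\big(\ell+ab-\eps(a+b)\big)=(\ell-a)(\ell-b).
\end{equation}
\end{proposition}

\begin{proof}
For $(x,y)=(a,b)$, only the term $j=i$ survives in \eqref{Eq:key}, so
\[
(\ell-a)(\ell-b)=n(\ell+ab)-(a+b)r_i.
\]
If $b\ne-a$, this shows that $r_i$ does not depend on $i$. Then $\vo$ is an eigenvector of $M$, with eigenvalue $0$ or $n$. If $b=-a$, negate columns to make $\vo^T$ a row of $H_2$ (giving Type~1) or of $H_1$ (giving Type~2). Substituting $r_i=\eps n$ yields \eqref{Eq:relation}.
\end{proof}

\subsection{Associated strongly regular graph}

\begin{proposition}\label{Prop:srg}
Suppose $H$ has Type $1+\eps$, and let $\theta=\frac{n-\ell+b}{d}$ and $\tau=\frac{b-\ell}{d}$. Then $G$ is strongly regular with
\begin{equation}\label{Eq:srg}
k=\tau+\frac{n(\eps-b)}{d},\qquad \lambda=\mu+\theta+\tau,\qquad \mu=\frac{n(b-\eps)(b-\eps+1)}{d^2}.
\end{equation}
Moreover $\tau$, $\frac nd$, $\mu$ and $\frac{n(b+1-2\eps)}{2d}$ are integers.
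\end{proposition}

\begin{proof}
The adjacency matrix $A$ of $G$ satisfies $dA=M-(\ell-b)I-bJ$. Hence $A\vo=k\vo$, and $A$ acts as the scalar $\theta$ on $\Row(H_1)\cap\vo^\perp$ and as the scalar $\tau$ on $\Row(H_2)\cap\vo^\perp$. These two subspaces are nonzero, and they span $\vo^\perp$ because $\vo$ lies in one of the row spaces. A rational eigenvalue of an integer matrix is an integer, so $\theta$, $\tau$ and $\theta-\tau=\frac nd$ are integers.

We have $k-\tau=\frac{n(\eps-b)}{d}$ and $k-\theta=\frac{n(\eps-b-1)}{d}$, whose product is $n\mu$. Therefore
\[
(A-\theta I)(A-\tau I)=\mu J,
\]
since both sides vanish on $\vo^\perp$ and multiply $\vo$ by $n\mu$. The off-diagonal entries show that two distinct vertices have $\mu+\theta+\tau$ common neighbors if they are joined, and $\mu$ if they are not. Both kinds of pair occur by Lemma~\ref{Lem:mod4}, so $\mu$ is an integer.

Finally, let $\vh^T$ be a row of $H_{1+\eps}$. It is orthogonal to $\vo$, so $A\vh=\rho\vh$, where $\rho=\theta$ if $\eps=0$ and $\rho=\tau$ if $\eps=1$. Each entry of $A\vh$ is a sum of $k$ terms $\pm1$. Thus $\rho-k=\frac{n(b+1-2\eps)}{d}$ is even.
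\end{proof}

\subsection{Primitive and imprimitive}

\begin{proposition}\label{Prop:sign}
Suppose $H$ has Type $1+\eps$.
\begin{enumerate}[$(i)$]
\item If $a=\ell$, then $b=\eps-1$ and $G=dK_{n/d}$, where $n/d\ge2$.
\item If $a<\ell$, then $b\le\eps-2$ and $G$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
For $(x,y)=(\ell,b)$, only the $k$ neighbors of $i$ contribute to \eqref{Eq:key}. Using $\eps^2=\eps$, we obtain
\[
kd\,(a-\ell)=n(\ell-\eps)(b-\eps+1).
\]
Since $k$, $d$ and $\ell-\eps$ are positive, the integer $b-\eps+1$ has the same sign as $a-\ell$.

If $a=\ell$, then $b=\eps-1$, and \eqref{Eq:srg} gives $k+1=n/d$. Two vertices are joined exactly when the corresponding columns of $H_1$ are equal, so $G$ is a disjoint union of cliques of size $k+1\ge2$. If $a<\ell$, then $b-\eps\le-2$. So $\mu>0$ by \eqref{Eq:srg}, and $G$ is connected.
\end{proof}

\subsection{Table~\ref{Tab:classes} classification}

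\begin{theorem}[Jedwab, Li and Simon]\label{Thm:main}
Every $\BSHM(n,\ell,a,b)$ with $2<\ell<n-2$ can be brought into one of the five classes of Table~\ref{Tab:classes} by switching, interchanging $a$ and $b$, and (only if $b=-a$) negating columns. In Class~I, each of the two values of $c$ is realized by a suitable negation of columns.
\end{theorem}

\begin{proof}
Lemma~\ref{Lem:mod4} gives the congruences. By Proposition~\ref{Prop:type}, we may assume that $H$ has Type $1+\eps$, where $\eps$ may be chosen freely if $b=-a$. We may also replace $H$ by its dual.

\begin{description}
\item[Case 1. $H$ or its dual satisfies $a=\ell$]
We may assume that $H$ does. Write $d=4s$. By Proposition~\ref{Prop:sign}~$(i)$,
\[
b=\eps-1,\qquad a=\ell=4s-1+\eps,\qquad G=4sK_{n/(4s)},\qquad n\ge 8s.
\]
Thus $b\ne-a$ and $H$ is imprimitive. If $\eps=0$, we have Class~II with $r=\frac{n}{4s}$. If $\eps=1$, then $r=\frac{n}{8s}$ is an integer by the last assertion of Proposition~\ref{Prop:srg}, and we have Class~IV.

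\item[Case 2. $H$ and its dual both satisfy $a<\ell$]
Pass to the dual if necessary so that either $n>2\ell$, or $n=2\ell$ and $\eps=1$. Apply Proposition~\ref{Prop:sign}~$(ii)$ to $H$ and to its dual. We find that $G$ and its complement are connected, and that $b\le\eps-2$ and $-a\le(1-\eps)-2$. So $H$ is primitive and $a>0>b$. The right side of \eqref{Eq:relation} is positive, so \eqref{Eq:relation} can be solved for $n$. If $b\ne-a$, then \eqref{Eq:relation} and Proposition~\ref{Prop:srg} are the remaining conditions of Class~III when $\eps=0$, and of Class~V when $\eps=1$.

Now let $b=-a$. Case~1 cannot occur, so $H$ is primitive for both choices of $\eps$. Here $d=2a$, so $a$ is even, and \eqref{Eq:relation} gives $n=\frac{\ell^2-a^2}{\ell-a^2}$. By Proposition~\ref{Prop:srg} with $\eps=0$, the number $\frac{\ell}{a}=-2\tau-1$ is an odd integer and $4a$ divides $n(a-1)$. Since $a-1$ is coprime to $4a$, it follows that $4a$ divides $n$. But $4a$ does not divide $2\ell$, so $n\ne2\ell$ and hence $n>2\ell$. Finally, with $c=\frac{\eps n}{2a}$, the parameters \eqref{Eq:srg} become
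\[
k=\frac{(n-1)a-\ell}{2a}+c,\qquad \mu=\frac{n(a-1)}{4a}+c,\qquad
\lambda=\mu+\frac{n-2\ell-2a}{2a}=\frac{(n-4)a+n-4\ell}{4a}+c.
\]
This is Class~I. \qedhere
\end{description}
\end{proof}

\begin{remark}
In \cite[Proposition~3.9]{JLS}, each type is described by a list of properties that begins with the condition $H_{1+\eps}\vo=\vz$ used here as the definition. The rest of the list follows for primitive and imprimitive $H$ alike. The parameter relation, the graph parameters and the divisibility conditions are Propositions~\ref{Prop:type} and~\ref{Prop:srg}. Proposition~\ref{Prop:sign}, applied to $H$ and its dual, gives $ab\le0$. The squares of the row sums of the other block add up to $\vo^TH^TH\vo=n^2$.
\end{remark}

\section{Open questions}\label{Sec:open}

The two parity arguments above use the entrywise product of all the rows of $H_1$ (Lemma~\ref{Lem:mod4}) and a single row of $H$ (Proposition~\ref{Prop:srg}). Do products of other sets of rows give necessary conditions that are not implied by Table~\ref{Tab:classes}? A natural test is the parameter set $(144,66,6,-6)$, which is the smallest one in Class~I left undecided in \cite{JLS}.

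\end{document}
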